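# Counting Beyond Sets: Adding Solution Counts to MSO and Presburger Arithmetic over Tree-Interpretable Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Peth, and Rudolph proved that ωMSO⋈BAPA, which combines monadic second-order logic with Presburger arithmetic on the sizes of sets, has decidable satisfiability over every tree-interpretable class. We extend this theorem to a strictly stronger logic whose arithmetic also has access to the *number of solutions* of a formula. Solutions may be tuples of elements or of sets, so one can count edges, triangles, colorings, or independent sets. Satisfiability remains decidable with any number of such counts bounded from above, with any number bounded from below, and with one count used without restriction. Every other combination is undecidable, already for counts of pairs. The proof rests on an exact local accounting of the runs of a tree automaton. The result covers finite and countable structures of bounded treewidth, cliquewidth, and partitionwidth.

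## 1 Introduction

*Monadic second-order logic* (MSO) describes the shape of a structure well, but says little about quantities. *Counting MSO* (CMSO) adds finiteness and divisibility tests. Comparisons between the sizes of sets can be added as long as the compared sets are quantified existentially at the front [10, 11]. *Boolean Algebra with Presburger Arithmetic* (BAPA) allows arbitrary quantification, but has no relations of higher arity [12]. Herrmann, Peth, and Rudolph [8] united these approaches in the logic ωMSO⋈BAPA and showed it decidable over all tree-interpretable classes of countable structures. Later work showed that counting separately along each branch of a tree is undecidable in general [7].

All these formalisms count *elements*. Many natural statistics instead count tuples, such as the edges of a dense graph or the answers to a query. Others count sets, such as the perfect matchings of a graph. These quantities can grow polynomially or exponentially, so the semilinearity on which the above results rest is lost.

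Two lines of research deal with such growth. In *arithmetic*, linear constraints remain decidable together with inequalities $x\le yz$ [6], and one-sided power constraints are treated in [15]. Extensions of BAPA by images of relations are studied in [19]. These settings have no MSO-definable structure. In *automata theory*, the growth rate of the number of runs or of MSO solutions is computable [18, 4]. This concerns the asymptotic maximum over all inputs of a given size. Satisfiability also requires exact values, and control over the inputs on which a count is small.

We introduce ωMSO⋈BAPA$^\#$, whose sentences compare solution counts with number variables that an ωMSO⋈BAPA formula may use freely (Section 3). Bounding one count from above and another from below is undecidable (Section 4). Our main result, Theorem 19, says that **every other pattern of comparisons is decidable over every tree-interpretable class**. The theorem of [8] is the case without solution counts, and each single comparison already adds expressive power.

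We first reduce satisfiability to constraints on the numbers of runs of automata on finite trees (Section 5). To solve these, we charge each run to a single vertex in a way that survives cutting and pasting (Section 6). We then lift the result along interpretations (Section 7) and apply it to graphs and weighted automata (Section 8). The longest proof is given in the appendix.

## 2 Preliminaries

We **count** in $\mathbb N\cup\{\infty\}$, where $\infty$ stands for every infinite cardinality. Structures are countable. The set of $\Sigma$-labeled infinite binary trees is $T^\omega_\Sigma$. An **MSO-interpretation** $\mathcal I$ defines, by MSO formulae, a structure on a subset of the domain of a given structure. A class is *tree-interpretable* if it has the form $\mathcal I(T^\omega_\Sigma)$.

The logic **ωMSO⋈BAPA** [8] extends CMSO by quantifiable number variables and by atoms $r\le r'$ and $r\le_{\rm fin}r'$, the latter meaning $r\le r'<\infty$. Here $r,r'$ are sums of constants, number variables, and sizes $\#S$ of Boolean combinations of sets. The use of variables is restricted as follows.

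- A variable is *assertive* if it is free, or existentially quantified outside all negations and universal quantifiers.
- A non-assertive set variable is *delicate* if it occurs in an arithmetic atom with a number variable or with two size terms. Delicacy spreads to non-assertive individual and set variables that share an atom with a delicate one.
- No predicate atom may contain two distinct delicate variables.

We use two effective results from [8, Sections 5 and 7].

**(F1)** Over infinite binary trees, each ωMSO⋈BAPA formula whose free variables are set variables is equivalent to one of the form $\exists\bar X.\bigvee_i(\theta_i\wedge\bigwedge_j\chi_{i,j})$. The $\theta_i$ are MSO formulae. The $\chi_{i,j}$ are atoms $r\le_{\rm fin}r'$ without number variables, in which only set variables are counted.

**(F2)** For each interpretation $\mathcal I$ and ωMSO⋈BAPA sentence $\varphi$, there is an ωMSO⋈BAPA sentence that holds in $\mathfrak A$ iff $\mathcal I(\mathfrak A)\models\varphi$, whenever $\mathcal I(\mathfrak A)$ is defined. Definedness is expressible in MSO.

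In a **finite tree** $t$, letters have rank 0 or 2, and $|t|$ is the number of nodes. Regularity and MSO-definability coincide effectively [17]. A function on finite trees is *additive* if it sums integer weights of the node labels. Constants are additive, because leaves outnumber inner nodes by exactly one.

A **Parikh language** consists of the trees in a regular language whose letter counts satisfy a Presburger formula. Its image under a tuple of nonnegative additive functions is effectively semilinear [13, 5]. In particular, its emptiness is decidable. Vectors are compared componentwise.

## 3 Syntax and Semantics of ωMSO⋈BAPA$^\#$

**Definition 1 (Count Terms).** Let $\psi$ be a CMSO formula and $\bar Y$ a tuple of individual and set variables. Given a structure and values for the other free variables of $\psi$, the *count term* $\#\{\bar Y\mid\psi\}$ denotes the number of assignments to $\bar Y$ that satisfy $\psi$.

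**Definition 2 (Sentences and Patterns).** An ωMSO⋈BAPA$^\#$ sentence has the form
$$\exists\bar X\,\exists k_1\ldots\exists k_m.\ \Big(\varphi(\bar X,\bar k)\wedge\bigwedge_{j=1}^m \#\{\bar Y_j\mid\psi_j(\bar X,\bar Y_j)\}\sim_j k_j\Big).$$
Here $\bar X$ are set variables, $\bar k$ are number variables, $\varphi$ is an ωMSO⋈BAPA formula, and each $\sim_j$ is one of $\le,\ge,=$. The *pattern* of the sentence is $(\sim_1,\dots,\sim_m)$. It is *admissible* if all its entries are $\le$, or all are $\ge$, or $m=1$.

For $m=0$ we recover ωMSO⋈BAPA. With the pattern $(=)$, one count term can in effect occur anywhere in $\varphi$, any number of times, also under negations and quantifiers.

**Example 3.** Consider a graph with edge relation $E$. The sentence
$$\exists X\,\exists k.\ \mathrm{Fin}(X)\wedge\#X=\#X^c\wedge k=3\,\#\mathtt{Red}\wedge\#\{x,y\mid X(x)\wedge\neg X(y)\wedge E(x,y)\}=k$$
says that the graph is finite and that some bisection cuts exactly three times as many edges as there are red vertices. Its pattern is $(=)$.

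The pattern $(\le,\le)$ lets us say that there are at most as many triangles as red vertices, and at most as many maximal independent sets as blue vertices. Reversing both comparisons gives $(\ge,\ge)$.

## 4 Opposing Count Terms Lead to Undecidability

The following proof uses a sum of squares, as is customary in undecidability proofs for rational series (cf. [16]).

**Proposition 4.** *For every pattern that is not admissible, satisfiability over labeled infinite binary trees is undecidable, even if only pairs of elements are counted.*

*Proof.* Such a pattern has indices $i\ne j$ with ${\sim_i}\in\{\le,=\}$ and ${\sim_j}\in\{\ge,=\}$. By putting $k_i\le k_j$ into $\varphi$ and making the other comparisons trivial, we can express $f\le f'$ for any two count terms.

Given a two-counter machine, encode counter values $c_1,c_2$ by the word $(a_1b_1)^{c_1}(a_2b_2)^{c_2}$. Write a finite word $w_0I_1w_1\cdots I_nw_n$ of such codes and of instructions along the leftmost branch. MSO can check that $w_0$ is empty, that the instructions lead from the initial to the halting state, and that zero tests are respected.

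For each step $s$ and counter $h$, form a group of signed positions. It contains the $b_h$-positions of $w_{s-1}$ as positive and the $a_h$-positions of $w_s$ as negative. It also contains $I_s$ if that instruction increments counter $h$ (positive) or decrements it (negative). The groups are disjoint, and groups and signs are MSO-definable. The word is a halting computation iff each group $G$ has equal numbers $p_G$ and $n_G$ of positive and negative positions.

Let $f$ count the pairs in a common group with equal signs, and $f'$ those with opposite signs. Then $f-f'=\sum_G(p_G-n_G)^2$. Hence $f\le f'$ expresses the required condition. ∎

## 5 Transformation into Counting Systems

**Definition 5 (Counting System).** A *counting system* consists of a Parikh language $L$, nondeterministic automata $\mathcal A_1,\dots,\mathcal A_m$ on finite trees, additive functions $\ell_1,\dots,\ell_m$, and a pattern. Let $f_j(t)$ be the number of accepting runs of $\mathcal A_j$ on $t$, and put
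$$g_j=f_j-\ell_j,\qquad g=(g_1,\dots,g_m),\qquad F=f_1+\dots+f_m.$$
A *solution* is a tree $t\in L$ with $g_j(t)\sim_j0$ for all $j$. The system is *equational* if $L$ is given as $\{t\in R\mid a(t)=0\}$, with $R$ regular and $a$ a tuple of additive functions.

**Theorem 6.** *From an ωMSO⋈BAPA$^\#$ sentence $\Phi$ one can compute finitely many equational counting systems such that $\Phi$ has a model in $T^\omega_\Sigma$ iff one of them has a solution. Their patterns are subsequences of the pattern of $\Phi$.*

*Proof.* Every value in $\mathbb N\cup\{\infty\}$ is the size of a set of nodes. We may therefore replace $k_j$ by $\#K_j$ for a new outermost existential set variable $K_j$. No variable becomes delicate by this. Apply (F1), treat each disjunct separately, and move the outermost set variables into the labels. Since CMSO equals MSO on these trees, we may assume that each $\psi_j$ is in MSO. Using singletons, we may assume that $\bar Y_j$ consists of set variables.

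An atom $r\le_{\rm fin}r'$ is false if it mentions $\infty$. Otherwise it says that its sets are finite and that $r+\#S=r'$ for some finite set $S$, which we add to the labels.

Say that a set $Z$ of nodes *separates* $\psi_j$ if distinct solutions of $\psi_j$ differ on $Z$. There are finitely many solutions iff some finite set separates them, and this is an MSO property (cf. [1]). We can thus distinguish cases according to which count terms and which $K_j$ are finite. A comparison with an infinite side has a known truth value, so we drop the comparison or discard the case.

Each remaining case consists of three parts: an MSO sentence $\theta$, linear equations on the sizes of label-defined sets $S_1,\dots,S_p$, and comparisons of count terms with some of these sizes. The sentence $\theta$ forces all these sets and count terms to be finite.

Let $\theta^\circ(Z)$ say that $\theta$ holds and that $Z$ is a nonempty, finite, prefix-closed set that contains all $S_i$ and separates all remaining $\psi_j$. Every model of $\theta$ has such a $Z$. Let $\psi_j^\circ(Z,\bar Y)$ say that $\bar Y$ is the restriction to $Z$ of a solution of $\psi_j$. Under $\theta^\circ(Z)$, the formulae $\psi_j^\circ$ and $\psi_j$ have equally many solutions. Take Muller tree automata for $\theta^\circ$ and the $\psi_j^\circ$ [14].

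A tree $\xi$ and a nonempty, finite, prefix-closed $Z$ determine a finite tree $t$. Its inner nodes are those of $Z$, with their labels, and its leaves are their children outside $Z$. Each leaf is labeled by the set of automaton states from which its subtree in $\xi$ is accepted when all variables are empty there. By Rabin's theorem, we can compute which such sets occur. We use only these as leaf letters, so every finite tree with an inner node arises from some pair $(\xi,Z)$.

Muller acceptance does not depend on finite prefixes. Hence $\theta^\circ(Z)$ is a regular property of $t$, and $\psi_j^\circ(Z,\bar Y)$ is a regular property of $t$ with its inner nodes marked by $\bar Y$. Let $\mathcal A_j$ guess the marks, store them in its states, and simulate a deterministic bottom-up automaton for the latter property. Its accepting runs correspond bijectively to the solutions. Finally, the sizes $|S_i|$ are additive in $t$. ∎

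**Corollary 7.** *Let $P,P'$ be two labels of an alphabet with at least three letters, and let $\sim$ be any of $\le,\ge,=$. Over infinite binary trees, no ωMSO⋈BAPA sentence is equivalent to*
$$\exists k.\ k=\#P'\wedge\#\{x,y\mid P(x)\wedge P(y)\}\sim k.$$

*Proof.* Apply the construction to an ωMSO⋈BAPA sentence, requiring $P,P'$ to be finite and including them among the $S_i$. It shows that the finite pairs $(|P|,|P'|)$ realized by its models form a semilinear set. But $\{(n,k)\mid n^2\sim k\}$ is not semilinear, since squaring is not Presburger-definable. ∎

## 6 Solving Counting Systems

Fix a counting system, and let $R$ be its underlying regular language. Fix a deterministic bottom-up automaton for $R$, whose states we call *control states*. Let $Q$ be the disjoint union of the state sets $Q_j$ of the $\mathcal A_j$, which we assume nonempty. From now on, a *run* is an accepting run of one of the $\mathcal A_j$.

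### Oriented Annotations

We add an auxiliary vertex $\top$ above the root and identify each node with the edge above it. A run then assigns states to edges so that, at each vertex, the incident states form a *transition* of that vertex. The transitions of a node are given by its label, and those of $\top$ are the accepting states. Every vertex has degree 1 or 3.

An edge $u$ splits the vertices into a lower and an upper side. Let $v(u,q)$ and $w(u,q)$ be the numbers of partial runs on the lower and the upper side, respectively, that put $q$ on $u$. We call them *lower* and *upper runs*. Exactly $v(u,q)\,w(u,q)$ runs put $q$ on $u$. The idea of the next definition is to record only the smaller of the two factors.

**Definition 8 (Annotation).** A *record* consists of a control state, two sets $V,W\subseteq Q$, and, for each $q\in V\cap W$, a direction (up or down) and a positive integer *value*. If an edge $u$ carries this record, each pair $(u,q)$ with $q\in V\cap W$ is an *arrow*. An arrow is outgoing at one end of its edge and incoming at the other.

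A transition at a vertex is *live* if it consists of arrows. Its *weight* is the product of the values of its incoming arrows. A live transition is *central* if it has no outgoing arrow.

An *annotation* assigns records to the edges so that the following hold at each vertex.

- **(A0)** The control states follow their automaton. The sets $V$ and $W$ obey the usual local rules that compute $\{q\mid v(u,q)>0\}$ bottom-up and $\{q\mid w(u,q)>0\}$ top-down.
- **(A1)** Each live transition has at most one outgoing arrow.
- **(A2)** The value of an outgoing arrow is the total weight of the live transitions containing it.
- **(A3)** If all live transitions containing an incoming arrow of value $x$ are central, their total weight is at least $x^2$.

The *cost* $c_j(z)$ of a vertex $z$ is the total weight of its central transitions over $Q_j$. We put $c(z)=\sum_jc_j(z)$.

**Lemma 9.**

1. *Every annotation of $t$ satisfies $f_j(t)=\sum_zc_j(z)$.*
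2. *Every tree has an annotation in which each arrow has value $\min(v,w)$ and points up iff $v\le w$. We call it canonical.*

*Proof.* (1) By (A0), the arrows are exactly the pairs that occur in runs. By (A1), (A2), and induction on the size of the side, the value of an arrow is the number of partial runs on the side from which it points away.

A run orients all edges, and by (A1) each vertex has at most one outgoing edge. There is one more vertex than there are edges, so the run uses a central transition at exactly one vertex. The number of runs that use a given central transition is its weight.

(2) Fix a vertex $z$. For an arrow $i$ at $z$, let $y_i$ count the partial runs on the side containing $z$, and $x_i$ those on the other side. Then $y_i$ is the sum, over the live transitions containing $i$, of the products of the other $x_k$. In particular, $y_i\ge x_k$ whenever distinct arrows $i,k$ share a live transition.

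If both were outgoing, then $y_i\le x_i\le y_k\le x_k\le y_i$. One of them points down, which makes one of these inequalities strict. This contradiction proves (A1). The formula for $y_i$ now gives (A2). In the situation of (A3), the total weight is $x_iy_i\ge x_i^2$. ∎

Let $\mu_j(t)$ be the maximum of $\min(v(u,q),w(u,q))$ over all nodes $u$ and all $q\in Q_j$.

**Lemma 10.** *Given $j$ and $K$, one can compute a counting system without the $j$-th comparison that is solvable iff the original system has a solution with $\mu_j\le K$.*

*Proof.* The numbers $\min(v,K+1)$ and $\min(w,K+1)$ are MSO-definable, so $\mu_j\le K$ is a regular condition. Under this condition they determine the canonical arrows over $Q_j$. Hence the costs $c_j(z)$ are bounded and MSO-definable. Write them into the labels, adding $c_j(\top)$ at the root. By Lemma 9, $f_j$ becomes additive, and its comparison becomes part of the Parikh language. ∎

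### Lower Bounds

As for the arithmetic constraints of [6], either some factor is bounded or all factors can grow together.

A *$j$-marking* of a tree consists of a node $u$, a state $q\in Q_j$, and two sets $X,Y$ of nodes. The set $X$ is inclusion-minimal such that the lower runs for $(u,q)$ differ pairwise on it. The set $Y$ is the same for the upper runs. Then
$$|X|\le v(u,q)\le|Q|^{|X|},\qquad |Y|\le w(u,q)\le|Q|^{|Y|}.$$
For the lower estimates, add the nodes of the set one by one. By minimality, each properly refines the partition of the partial runs induced by the earlier ones (cf. [2]).

Being a $j$-marking is MSO-definable. In the *marked system*, each tree carries in its labels one $j$-marking $(u_j,q_j,X_j,Y_j)$ for every $j$, and $R$ checks the markings. This changes neither solvability nor equationality. The functions $x_j=|X_j|$ and $y_j=|Y_j|$ are additive, and $f_j\ge x_jy_j$.

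A marking is *optimal* if $(u_j,q_j)$ attains $\mu_j$. In that case
$$\mu_j\le|Q|^{\min(x_j,y_j)}.\tag{1}$$

**Lemma 11.** *Given a Parikh language $L'$ of marked trees, one can either establish that it contains a tree with $g\ge0$, or compute $K$ such that every tree in $L'$ has $\min(x_j,y_j)\le K$ for some $j$.*

*Proof.* Compute the semilinear image of $L'$ under the size and all $x_j,y_j$. Suppose that in some linear component each $x_j$ and each $y_j$ is increased by some period. Taking all periods $n$ times gives trees of size $O(n)$ with $f_j\ge n^2$ for all $j$. For large $n$ they satisfy $g\ge0$. Otherwise, every component has a constant coordinate among the $x_j,y_j$. Let $K$ bound these constants. ∎

**Proposition 12.** *Solvability of counting systems with pattern $(\ge,\dots,\ge)$ is decidable.*

*Proof.* We use induction on $m$. The case $m=0$ is emptiness of a Parikh language. Otherwise apply Lemma 11 to the language of the marked system. In its first case there is a solution. In its second case, (1) shows that every tree in $L$ has $\mu_j\le|Q|^K$ for some $j$. Apply Lemma 10 for each $j$, and then the induction hypothesis. ∎

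### Upper Bounds

Upper bounds are harder, since pumping one part of a tree can make the counts grow superlinearly. We look for ways of pumping whose effect is exactly linear.

**Definition 13 (Pumps and Stability).** Consider an equational system.

A *pump* is a pair $(R',d)$, where $R'\subseteq R$ is regular and $d\in\mathbb Z^m$ satisfies $d\le0$ and $d\ne0$. We require that, for all $t\in R'$ and $n\in\mathbb N$, some $t'\in R$ has $a(t')=a(t)$ and $g(t')=g(t)+nd$.

An *$M$-rearrangement* of $t$ is a tree $t'\in R$ with the same letter counts such that $f_j(t')\le f_j(t)$ and $f_j(t')\equiv f_j(t)\pmod M$ for all $j$. The tree $t$ is *$(D,M)$-stable* if all its $M$-rearrangements satisfy $F(t')>F(t)-|t|/D$.

Rearrangement is transitive, and stability for $D$ implies stability for every smaller $D$. The following proposition is the main step and is proved in Appendix A. It will matter that $D$ and $\Pi$ do not depend on $M$.

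**Proposition 14.** *Given an equational system with pattern $(\le,\dots,\le)$ and $m\ge1$, one can compute an integer $D\ge1$ and a finite set $\Pi$ of pumps with the following property. For every $M\ge1$ and every $(D,M)$-stable solution $t$ with $|t|\ge DM$,*

- *$t\in R'$ for some $(R',d)\in\Pi$, or*
- *some smaller tree in $R$ has the same values of $a$ and $g$ as $t$.*

**Proposition 15.** *Solvability of equational systems with pattern $(\le,\dots,\le)$ is decidable.*

*Proof.* We use induction on $m$, with the same base case as before. Compute $D$ and $\Pi$, and test all trees of size less than $D$. For each $(R',d)\in\Pi$, also test the system obtained by replacing $R$ with $R'$ and dropping the comparisons with $d_j<0$. It has fewer comparisons, and pumping any of its solutions often enough solves the original system.

Conversely, suppose there is a solution. Among those of least size, choose one with least $F$. It is $(D,1)$-stable. By Proposition 14, it has size less than $D$ or lies in some $R'$. So one of the tests succeeds. ∎

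### One Equation

Here we first make $g$ nonnegative and then pump it down to exactly zero.

**Proposition 16.** *Solvability of equational systems with pattern $(=)$ is decidable.*

*Proof.* Pass to the marked system, and omit the index 1 from $f,g,x,y,\mu$. Apply Proposition 14 to two systems with the same $R$ and $a$:

- $\mathcal S_1$ has the comparison $g(t)\le0$. It yields $D_1$ and $\Pi_1$.
- $\mathcal S_2$ has the comparisons $g(t)\le0$ and $D_1g(t)+|t|\le0$, where $D_1f$ is counted by $D_1$ copies of the automaton. It yields $D_2$ and $\Pi_2$.

Discard the pumps with empty $R'$. Each remaining pump has $d_1<0$. This is clear for $\Pi_1$. For $\Pi_2$, a pump with $d_1=0>d_2$ would decrease the size of a tree without bound. Let $M$ be the product of all the numbers $|d_1|$.

For each pump, put
$$L'=\{t\in R'\mid a(t)=0,\ g(t)\equiv0\pmod M\}.$$
This is a Parikh language, because a finite automaton can compute $v$ modulo $M$. Apply Lemma 11 to each $L'$. If one of them contains a tree with $g\ge0$, its pump produces a solution, and we accept. Otherwise we obtain $K$ with $\min(x,y)\le K$ on all the $L'$.

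We claim that a solvable system then has a solution with $\mu\le|Q|^{\max(K,D_1M,D_2M)}$. By Lemma 10, this suffices. Take a solution $t$ of least size and mark it optimally. If $|t|<\max(D_1,D_2)M$, the claim follows from $\mu\le|Q|^{|t|}$. Otherwise we find an $M$-rearrangement $t'$ of $t$ that lies in some $R'$.

- If $t$ is $(D_1,M)$-stable for $\mathcal S_1$, then $t'=t$ works, by Proposition 14 and minimality.
- If not, let $t'$ be an $M$-rearrangement with least $f$. Then $g(t')\le-|t'|/D_1$, so $t'$ solves $\mathcal S_2$. By transitivity it is $(D_2,M)$-stable for $\mathcal S_2$. The two compared functions of $\mathcal S_2$ determine the size of a tree, which excludes the second alternative of Proposition 14.

In both cases $t'$ belongs to some $L'$ and has the same values $x,y$ as $t$. By (1), $\mu(t)\le|Q|^K$. ∎

Subsequences of admissible patterns are admissible. Theorem 6 and Propositions 12, 15, and 16 therefore give the following.

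**Corollary 17.** *Satisfiability of ωMSO⋈BAPA$^\#$ sentences with admissible pattern is decidable over labeled infinite binary trees.*

## 7 Lifting Decidability to Tree-Interpretable Classes

Some care is needed here, because a count in a finite structure may exceed the size of its domain.

**Lemma 18.** *Given $\mathcal I$ and an ωMSO⋈BAPA$^\#$ sentence $\Phi$, one can compute a sentence with the same pattern that holds in $\xi\in T^\omega_\Sigma$ iff $\mathcal I(\xi)$ is defined and satisfies $\Phi$.*

*Proof.* Regard $\bar X$ and new symbols $K_1,\dots,K_m$ as unary predicates on the tree. Extend $\mathcal I$ to an interpretation that keeps *all* nodes, passes these predicates on, and marks the original domain by a predicate $\mathtt{Dom}$.

In $\varphi$, relativize individual quantifiers, set quantifiers, and complements to $\mathtt{Dom}$. Replace $k_j$ by $\#K_j$, and require $\bar X\subseteq\mathtt{Dom}$. Only unary atoms are added and no old variable becomes delicate, so the result is in ωMSO⋈BAPA. Translate it by (F2). Then turn $\bar X,\bar K$ back into outermost existential variables, and conjoin definedness of $\mathcal I$ and the equations $k_j=\#K_j$.

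Translate each $\psi_j$ in the usual way, restricting $\bar Y_j$ to the domain of $\mathcal I$. This preserves the number of solutions, since $\mathcal I$ neither copies nor identifies elements. ∎

Together with Corollary 17 and Proposition 4, this proves the main result.

**Theorem 19.** *Given an MSO-interpretation $\mathcal I$ and an ωMSO⋈BAPA$^\#$ sentence $\Phi$ with admissible pattern, it is decidable whether $\Phi$ has a model in $\mathcal I(T^\omega_\Sigma)$. For every other pattern, this problem is undecidable.*

The interpretations for width-bounded classes recalled in [8, Section 7] yield the following.

**Corollary 20.** *For admissible patterns, satisfiability is decidable over the finite, and over the countable, structures whose treewidth, cliquewidth, or partitionwidth is at most a given bound.*

## 8 Showcase: Linear Bounds for Counting Problems

Write CMSO$_2$ for CMSO on graphs with quantification over edges and edge sets as well.

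**Corollary 21.** *Let $\sim$ be any of $<,\le,=,\ge,>$. The following problems are decidable.*

1. *Given $n$, rationals $r,s$, a CMSO$_2$ sentence $\theta$, and a CMSO$_2$ formula $\psi(\bar Y)$: does some finite simple graph $G$ of treewidth at most $n$ satisfy $\theta$ and $\#\{\bar Y\mid\psi\}\sim r|V(G)|+s$?*
2. *Given rationals $r,s$ and an $\mathbb N$-weighted word automaton computing a function $f$: is there a word $w$ with $f(w)\sim r|w|+s$?*

*Proof.* In both cases, name the count using the pattern $(=)$, and put the comparison into $\varphi$ after clearing denominators. For (1), work with incidence graphs. They are first-order definable once the original vertices are marked, and subdividing the edges of a simple graph preserves its treewidth. For (2), test the empty word directly and replace weights by copies of states. Then $f(w)$ is a number of runs, hence a count term over the tree-interpretable class of nonempty finite words. ∎

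For example, for any treewidth bound one can decide whether a proposed linear lower bound on the number of perfect matchings holds for all bridgeless cubic graphs within that bound, and whether it is ever attained. Part (2) contrasts with the undecidability of whether such an $f$ takes every natural number as a value [9].

## 9 Conclusion

We have extended the decidability theorem for ωMSO⋈BAPA from sizes of sets to numbers of solutions of arbitrary CMSO formulae, over the same classes of structures. We have also determined exactly which patterns of comparisons are decidable. The parameters of count terms are quantified existentially at the front. Universal parameters cannot be allowed in general, since they express the undecidable sentences of [8, Section 4].

The problem is non-elementary, since it contains MSO satisfiability on trees. Our procedures for upper bounds and for equations obtain their constants from searches that terminate by Dickson's lemma and by compactness. We do not know whether these two cases admit primitive recursive algorithms.

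## A Proof of Proposition 14

We decompose a solution into loops, as in the proof of Parikh's theorem [13]. Since there are infinitely many records, short loops need not exist in an arbitrary tree. Sections A.2–A.4 show that they account for almost all nodes of a large stable solution. Section A.5 then selects a bounded family of them that can be removed or pumped.

Fix the system. Let $B_0\ge1$ be an integer bounding the absolute letter weights in $a$ and in all $\ell_j$, and put $B=mB_0$. Every solution satisfies $F(t)\le B|t|$.

An *annotated context* is a tree with one hole and at least one node, with records on all its edges, that satisfies (A0)–(A3) at its nodes. Its root edge and its hole edge are its *boundary edges*. It is a *loop* if these carry the same record.

The *effect* of a loop $\gamma$ consists of $a(\gamma)$ and the numbers $g_j(\gamma)=\sum_{z\in\gamma}c_j(z)-\ell_j(\gamma)$. Inserting a loop at an edge that carries its boundary record, or deleting a loop, yields an annotated tree again and preserves membership in $R$. By Lemma 9, the values of $a$ and $g$ change by exactly the effect or its negative. The new annotation need not be canonical.

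### A.1 Activity, Wires, and Pumps

Let $h(x)=x^2-1$. The *activity* of a vertex $z$ is
$$e(z)=4c(z)+\sum_{\text{outgoing}}h(\text{value})-\sum_{\text{incoming}}h(\text{value}),$$
where the sums range over the arrows at $z$. The activity of an annotated tree or context is the sum over its vertices. In a tree the two sums cancel, so $e(t)=4F(t)$.

**Lemma 22.** *We have $e(z)\ge c(z)\ge0$. If $E\ge\max(1,e(z))$, each arrow at $z$ of value greater than $E$ lies in exactly one live transition at $z$. That transition consists of an incoming and an outgoing arrow of equal value, and an incoming arrow of value 1.*

*Proof.* Consider an outgoing arrow $o$ whose transitions have weights $p_1,\dots,p_r$. Put
$$s_o=h\Big(\sum_ip_i\Big)-\sum_ih(p_i)=r-1+2\sum_{i<k}p_ip_k.$$
This is nonnegative, and it is at least the value of $o$ if $r\ge2$.

A non-central live transition $\tau$ has incoming values $x_\tau,y_\tau$, both taken to be 1 at a vertex of degree 1. We have $h(x_\tau y_\tau)=h(x_\tau)+h(y_\tau)+h(x_\tau)h(y_\tau)$.

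Let an incoming arrow $i$ have value $x_i$ and lie in $n_i$ non-central live transitions. A transition has at most three arrows, so (A3) gives $\sum_{n_i=0}h(x_i)\le3c(z)$. Substituting into the definition of $e(z)$ yields
$$e(z)\ge c(z)+\sum_os_o+\sum_\tau h(x_\tau)h(y_\tau)+\sum_{n_i\ge1}(n_i-1)h(x_i).$$
Every summand is nonnegative and hence at most $E$.

Call a value *large* if it exceeds $E$, and note that $h(x)\ge x$ for $x\ge2$. A large outgoing arrow lies in only one transition, since $s_o\le E$. One incoming value of that transition is 1, since otherwise $h(x_\tau)h(y_\tau)\ge x_\tau y_\tau>E$.

A large incoming arrow lies in no central transition, since $c(z)\le E$. By (A3) it has $n_i\ge1$, and the last sum forces $n_i=1$. The outgoing arrow of its transition is large, so the previous case applies. ∎

Given $E$, link two large arrows if they share a live transition at a vertex of activity at most $E$. The maximal linked sequences are *wires*. A wire has constant value and follows a simple path. It can end only at a vertex of activity greater than $E$ or at a boundary edge.

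In a context of activity at most $E$, every wire therefore joins the two boundary edges. We may give an entire wire any other value and either direction. By Lemma 22, this preserves (A0)–(A3), all costs, and all activities.

The *$E$-truncation* of a record forgets the directions and values of its large arrows.

**Lemma 23.** *Suppose finitely many loops, each of activity at most $E$, have total effect $a=0$ and $g=d$, where $d\le0$ and $d\ne0$. Let $R'$ consist of the trees in $R$ whose canonical annotation contains each of their boundary records up to $E$-truncation. Then $R'$ is effectively regular, and $(R',|Q|!\,d)$ is a pump.*

*Proof.* A truncated canonical record is determined by the control state, $\min(v,E+1)$, and $\min(w,E+1)$. So $R'$ is MSO-definable.

Let $t\in R'$, let $\gamma$ be one of the loops, and let $\sigma$ be a matching record in $t$. The wires of $\gamma$ permute the states of its large boundary arrows. In a chain of $|Q|!$ copies of $\gamma$, each wire thus has the same state at both ends. Give it the value and direction that this state has in $\sigma$. We obtain a loop with boundary record $\sigma$ and $|Q|!$ times the effect of $\gamma$. Insert it $n$ times, and do the same for every $\gamma$. ∎

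### A.2 Low Activity Implies Few Records

Let $C(K)$ be the number of records whose values are all at most $K$.

**Lemma 24.** *For every integer $b\ge1$, one can compute $\kappa(b)\ge1$ such that each annotated tree or context $s$ carries at most $e(s)/b+\kappa(b)$ distinct records.*

*Proof.* First fix $E\ge1$, and let $\lambda\le e(s)/E$ be the number of vertices of activity greater than $E$. All wires lie in the subtree spanned by these vertices and the outer ends of the boundary edges. This subtree splits into at most $2\lambda+1$ paths whose inner vertices have activity at most $E$ and degree 2 in the subtree. Along each path, the set of large values on an edge is constant. Outside the subtree it is empty. So at most $2e(s)/E+2$ sets of large values occur.

Now put $E_0=1$ and $E_{i+1}=2b(|Q|+1)\,C(E_i+|Q|)$ for $0\le i\le|Q|$. A record has at most $|Q|$ values, so it avoids one of the intervals $(E_i,E_{i+1}]$. By the first paragraph with $E=E_{i+1}$, the number of records in $s$ that avoid this interval is at most
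$$C(E_i+|Q|)\Big(\frac{2e(s)}{E_{i+1}}+2\Big)=\frac{e(s)}{b(|Q|+1)}+2C(E_i+|Q|).$$
Summing over $i$ proves the claim. ∎

### A.3 Swapping Subtrees

Having few records does not force a repetition along a branch when the tree is bushy. Stability deals with this case. An *antichain* is a set of pairwise incomparable nodes.

**Lemma 25.** *Let $b\ge1$, and let $A$ be an antichain in $t$ such that each $u\in A$ has a state $q$ with $v(u,q)\ge2$ and $w(u,q)\ge2^b$. Then $|A|\le2F(t)/b$.*

*Proof.* Fix a default lower run for each pair $(u,q)$ with $u\in A$ and $v(u,q)>0$. A run *deviates* at $u\in A$ if its lower run there is not the default one. At least $2^b$ runs deviate at each $u\in A$.

Let $n_u$ count the runs that deviate at $u$ and at no more than one other node. Given a run that deviates at $u$, and any $u'\in A$, reset it to the defaults at all nodes of $A\setminus\{u,u'\}$. The result is one of these $n_u$ runs. The set of results, as $u'$ varies, determines the original run. Hence $2^b\le2^{n_u}$, and so $b|A|\le\sum_un_u\le2F(t)$. ∎

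A node is *$K$-high* if its record contains a value greater than $K$.

**Lemma 26.** *Given a computable $\beta\colon\mathbb N\to\mathbb N_{>0}$, one can compute $K^*$ and $D$ with the following property. For every $M$ and every canonically annotated $(D,M)$-stable solution $t$ of size $N\ge DM$, there is $K\le K^*$ such that each antichain of $K$-high nodes has at most $N/\beta(K)$ elements.*

*Proof.* We find many subtrees with small $v$ at places with small $w$, and many with large $v$ at places with large $w$. Exchanging them lowers $F$, as in the rearrangement inequality.

*Constants.* Put $K_0=1$, $\beta_i=\beta(K_i)$, and
$$K_{i+1}=K_i+3\beta_i+|Q|^{3\beta_i}+2^{6B\beta_i}.$$
The *profile* of a node $u$ consists of its control state, the vector $v(u,\cdot)$, and a vector $\tilde w$. Here $\tilde w(q)=w(u,q)$ if $v(u,q)\ge2$, and $\tilde w(q)=0$ otherwise. One profile is *below* another if they agree on the control state and on $\min(v,2)$, and both vectors of the first are at most those of the second.

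Consider sequences of possible profiles, indexed from 0, whose $i$-th member has entries at most $K_{i+1}$. By Dickson's lemma [3] and König's lemma, there is a length $l$ at which each such sequence has a member below a later one. Exhaustive search finds $l$. Put $K^*=K_l$.

Let $p$ be $3\max_{i<l}\beta_i$ times the number of profiles with entries at most $K^*$. Put $\Delta=1+K^*+2|Q|(K^*)^2$ and $D=4p\Delta$.

*Two families of nodes.* Suppose the conclusion fails for $t$. For each $i<l$, take an antichain of more than $N/\beta_i$ nodes that are $K_i$-high. At most $N/(3\beta_i)$ of them have subtrees of size greater than $3\beta_i$. By Lemma 25, at most $N/(3\beta_i)$ have a state with $v\ge2$ and $w\ge2^{6B\beta_i}$. The others have profiles with entries at most $K_{i+1}$, and at least $N/p$ of them share a profile.

By the choice of $l$, we obtain such families $A$ and $A'$ for some $i<i'$, where the profile $(v,\tilde w)$ of $A$ is below the profile $(v',\tilde w')$ of $A'$. The nodes of $A'$ are $K_{i+1}$-high. Therefore
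$$v'(q)>v(q)\quad\text{and}\quad\tilde w'(q)>\tilde w(q)\qquad\text{for some }q.\tag{2}$$
Let $J=\{q\mid v(q)\ne v'(q)\}$. On $J$, both $v$ and $v'$ are at least 2, so $\tilde w$ and $\tilde w'$ give the true numbers of upper runs.

*Selecting independent nodes.* Two nodes of $A\cup A'$ *conflict* if they are comparable, or if some run puts states of $J$ on both. A node $u$ is comparable with at most $K^*$ others, since its subtree has at most $K^*$ nodes and both families are antichains.

For each $q\in J$, there are at most $K^*$ upper runs for $(u,q)$. Suppose one of them puts states of $J$ on $k$ nodes of $A$ that are incomparable with $u$. Varying the lower runs at these nodes gives $2^k\le K^*$. The same holds for $A'$. Hence each node has fewer than $\Delta$ conflicts.

Since $M\le N/D$, there is a multiple $r$ of $M$ with $N/D\le r\le2N/D$. As $2r\Delta\le N/p$, we can greedily select $r$ nodes from $A$ and $r$ from $A'$ with no conflicts among them. Pair them up and swap the paired subtrees. The resulting tree $t'$ lies in $R$ and has the same letter counts as $t$.

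*The effect of the swaps.* Write $f_j(t)$ as a sum over the partial runs outside the selected subtrees. Each summand is the product of the numbers of lower runs at the selected nodes. The sum for $f_j(t')$ is the same, with $v$ and $v'$ exchanged. These vectors have the same support, so only partial runs that extend to runs of $t$ contribute. Each of those puts a state of $J$ on at most one selected node, so at most one of its factors changes. Thus
$$f_j(t')-f_j(t)=-r\sum_{q\in J\cap Q_j}\big(v'(q)-v(q)\big)\big(\tilde w'(q)-\tilde w(q)\big).$$
So $t'$ is an $M$-rearrangement. By (2), $F(t')\le F(t)-N/D$, which contradicts stability. ∎

### A.4 Short Loops Cover Almost Everything

A loop in an annotated tree is *deletable* if deleting it leaves the set of occurring records unchanged. When a loop is deleted, the surviving nodes keep their records, costs, activities, and ancestor relations.

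**Lemma 27.** *For every $k\ge1$, one can compute $\alpha_k$ and $D_k$ with the following property, for all $M$. Let $t$ be a canonically annotated $(D_k,M)$-stable solution of size $N\ge D_kM$. If $s$ arises from $t$ by deleting loops and has no deletable loop of size at most $\alpha_k$, then $|s|\le N/k$.*

*Proof.* Define the following functions of $K$:
$$H=2^{C(K)+1},\qquad b=32kBH,\qquad n=2\kappa(b),\qquad\beta=16kHn.$$
Lemma 26 yields $K^*$ and $D$. Let $\beta^*$ and $\alpha_k$ be the maxima of $\beta$ and of $nH$ over $K\le K^*$. Put $D_k=\max(D,\,2\beta^*\kappa(8B\beta^*))$. Given $t$, fix the $K$ provided by Lemma 26.

We have $e(s)\le e(t)\le4BN$. By Lemma 24, the number of records in $s$ is at most
$$\frac{4BN}{8B\beta^*}+\kappa(8B\beta^*)\le N/\beta^*.$$
Let $Z$ consist of one node for each record of $s$, together with the lowest $K$-high nodes of $s$. The latter form an antichain in $t$, so $|Z|\le2N/\beta$. Every loop that contains no node of $Z$ is deletable.

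Let $T$ consist of $Z$ and its ancestors. A subtree hanging off $T$ has no $K$-high node. Suppose it had a branch with more than $C(K)$ nodes. It would then contain a subtree whose longest branch has exactly $C(K)+1$ nodes. That subtree has size less than $H$ and repeats a record on a branch, which gives a short deletable loop. So every hanging subtree has size less than $H$, and $|s|\le2H|T|$.

Call a node of $T$ *special* if it lies in $Z$ or has two children in $T$. There are at most $2|Z|$ special nodes. The other nodes of $T$ form vertical paths, at most one directly above each special node. Cut each path into segments of $n$ nodes and a remainder of fewer than $n$ nodes.

A segment with its hanging subtrees is a context $\gamma$ of size at most $nH\le\alpha_k$ that avoids $Z$. Its $n$ path nodes therefore carry distinct records. Lemma 24 gives $n\le e(\gamma)/b+n/2$, that is, $n\le2e(\gamma)/b$. These contexts have no nodes in common, so
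$$|T|\le\frac{8BN}{b}+2|Z|n\le\frac N{4kH}+\frac N{4kH}.$$
Hence $|s|\le N/k$. ∎

### A.5 Selecting a Bounded Family of Loops

Enlarging the $\alpha_k$ if necessary, assume that they are strictly increasing. The *type* of a loop $\gamma$ is the triple $(|\gamma|,e(\gamma),x)$ with $x=(a(\gamma),-a(\gamma),g(\gamma))$.

By Lemma 22, every type lies in the countable set $\mathcal T$ of integer triples $\tau=(n_\tau,e_\tau,x_\tau)$ with $n_\tau\ge1$, $e_\tau\ge0$, and all entries of $x_\tau$ in $[-Bn_\tau,\,Bn_\tau+e_\tau]$. The sets
$$\mathcal T_k=\{\tau\in\mathcal T\mid n_\tau\le\alpha_k,\ e_\tau\le4Bk\alpha_k\}$$
are finite and increasing, and their union is $\mathcal T$.

*Frequencies of types.* Let $t$ be a canonically annotated solution of size $N$. Repeatedly delete a smallest deletable loop until none remains, and call the result the *core*. Let $p_\tau$ be the number of deleted loops of type $\tau$, divided by $N$.

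Suppose that $t$ is $(D_k,M)$-stable and $N\ge D_kM$. Apply Lemma 27 at the first moment when no deletable loop of size at most $\alpha_k$ exists. It shows that the core and the larger loops have at most $N/k$ nodes in total. Moreover, at most $N/(k\alpha_k)$ loops have activity greater than $4Bk\alpha_k$. So all but $2N/k$ nodes belong to loops with types in $\mathcal T_k$.

The vector $(a,-a,g)(t)$ is at most 0. Each node contributes at least $-B$ to each of its entries, and $\top$ contributes at least 0. Therefore
$$1-\frac2k\le\sum_{\tau\in\mathcal T_k}p_\tau n_\tau\le1,\qquad\sum_{\tau\in\mathcal T_k}p_\tau x_\tau\le\frac{2B}k\ \text{ in every entry}.\tag{$3_k$}$$

*A compactness argument.* In the compact space $[0,1]^{\mathcal T}$, let $P_k$ be the closed set defined by $(3_1),\dots,(3_k)$. Let $O_k$ be the set of those $p$ for which some nonzero $\nu\in\{0,\dots,k\}^{\mathcal T_k}$ satisfies
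$$\sum_\tau\nu_\tau x_\tau\le0\qquad\text{and}\qquad p_\tau>1/k\ \text{ whenever }\nu_\tau>0.$$
The sets $O_k$ are open and increasing. We claim that $P_k\subseteq O_k$ for some $k$.

Let $p\in\bigcap_kP_k$. Then $\sum_\tau p_\tau n_\tau=1$. In each entry, the series $\sum_\tau p_\tau(x_\tau+Bn_\tau)$ has nonnegative terms and sum at most $B$. So $\sum_\tau p_\tau x_\tau$ converges absolutely to a vector that is at most 0.

The mean of an integrable discrete distribution on a finite-dimensional space lies in the convex hull of its atoms. Indeed, if it did not, some hyperplane through the mean would have all atoms on one closed side. They would then all lie on that hyperplane, and induction on the dimension gives a contradiction.

Hence some finite convex combination of vectors $x_\tau$ with $p_\tau>0$ is at most 0. These vectors are integral, so the coefficients can be chosen rational and then scaled to integers. Thus $p\in O_k$ for some $k$.

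The closed sets $P_k\setminus O_k$ are decreasing and have empty intersection. By compactness, one of them is empty, which proves the claim. The inclusion $P_k\subseteq O_k$ is a statement of linear real arithmetic about the finitely many coordinates in $\mathcal T_k$. It is therefore decidable, and we can find such a $k$ by search.

*Choice of $D$ and $\Pi$.* Fix this $k$. Put $D=\max(D_1,\dots,D_k,k^2)$ and $E=4Bk\alpha_k$. Enumerate all families of at most $k|\mathcal T_k|$ loops of size at most $\alpha_k$, activity at most $E$, and values at most $E+1$. There are finitely many. For each family whose total effect satisfies $a=0$, $g\le0$, and $g\ne0$, put the pump of Lemma 23 into $\Pi$. Neither $D$ nor $\Pi$ depends on $M$.

Now let $t$ be a $(D,M)$-stable solution of size $N\ge DM$. Its frequency vector lies in $P_k$, hence in $O_k$, with a witness $\nu$. Since $N\ge k^2$, each type with $\nu_\tau>0$ was deleted more than $k$ times. Select $\nu_\tau$ deleted loops of each type $\tau$. This nonempty family has total effect $a=0$ and $g=d\le0$.

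- Suppose $d=0$. The core carries all records of $t$, so we can reinsert all deleted loops except the selected ones. This gives a smaller tree in $R$ with the same values of $a$ and $g$.
- Suppose $d\ne0$. In the selected loops, let all wires point up and have value $E+1$. They remain loops, with the same effects and the same truncated boundary records. The resulting family was enumerated, and $t$ lies in the language $R'$ of its pump.

This proves Proposition 14. ∎
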